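\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\bullet$\par\medskip}
\newcommand{\lam}{\lambda}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ueta}{{\underline{\eta}}}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\charc}{\mathop{\rm Char}\nolimits}

\title{Standard Monomials on Richardson Varieties\\ without Straightening Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lakshmibai and Littelmann proved that an ample line bundle on $G/Q$ has no
higher cohomology on any union of Richardson varieties, and that its sections
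there have a basis of standard monomials in the path vectors. We give a short
proof, valid in every characteristic. It rests on Serre's vanishing theorem
and on the compatibility of the path vectors with Schubert varieties and with
opposite Schubert varieties. A limit along a one-parameter subgroup takes the
place of the quadratic relations of the original proof, and no Frobenius
splitting or flat degeneration is needed. The Pieri--Chevalley type formula
comes out on the way, and the method extends to non-regular weights.
\end{abstract}

\section*{Introduction}

Consider the Grassmannian of planes in $k^4$ with its Pl\"ucker coordinates
$p_{ab}$. The only non-standard product of two of them is
$$
p_{14}\,p_{23}=p_{24}\,p_{13}-p_{34}\,p_{12}.
$$
Since Hodge, Standard Monomial Theory (SMT) has been built on relations of this
kind. One way to read the relation is as follows. List the coordinates as
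$p_{12},p_{13},p_{23},p_{14},p_{24},p_{34}$. The function $p_{14}$ vanishes on
the opposite Schubert variety $X^{23}$, and it multiplies $p_{23}$ into the
ideal generated by the predecessors of $p_{23}$. There is a converse: any
function which multiplies $p_{23}$ into that ideal vanishes on $X^{23}$. The
observation behind this paper is that the converse can be proved in a few
lines for every flag variety, and that a count of dimensions then makes the
relations unnecessary.

Let $G$ be a semisimple group, $Q$ a parabolic subgroup and $\cl_\lam$ an
ample line bundle on $G/Q$. A Richardson variety is the intersection
$X_\tau^\sigma$ of a Schubert variety $X_\tau$ with an opposite Schubert
variety $X^\sigma$. Littelmann \cite{Li2} constructed a basis of
$H^0(G/Q,\cl_\lam)$, whose elements are called path vectors. The main theorem
of Lakshmibai and Littelmann \cite[Theorem 21]{LL} concerns an arbitrary union
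$Y$ of Richardson varieties. It says that for $m\ge1$ the higher cohomology of
$\cl_{m\lam}$ on $Y$ vanishes, and that the monomials of degree $m$ in the
path vectors which are standard on $Y$ form a basis of $H^0(Y,\cl_{m\lam})$.
For a single Richardson variety the vanishing includes $m=0$. Our aim is a
simpler proof of this result, which is Theorem~\ref{main} below.

The proof in \cite{LL} has three ingredients:

{\it a)} the basis of path vectors;

{\it b)} its compatibility with Schubert and with opposite Schubert varieties;

{\it c)} quadratic straightening relations, taken from \cite{LLM} and refined.

\noindent
The relations are controlled by several lexicographic orders and a wedge
product of paths. They are used to show that standard monomials span, to prove
that $X_\tau\cap X^\sigma$ is reduced, and to filter the ideal of the boundary
of $X_\tau^\sigma$. An induction on dimension, degree and number of components
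completes the argument.

The shortest alternative known to us goes through Frobenius splitting. As Brion
and Lakshmibai explain \cite[Lemma 5, Proposition 1]{BL}, Ramanathan's
compatible splittings \cite{Ra} and reduction modulo $p$ give the vanishing
statements, which on that route do not involve path vectors. The basis theorem
requires in addition {\it a)}, {\it b)} and control of products. Products are
handled in \cite{BL} by a flat degeneration of the diagonal and finer vanishing
theorems; one can also appeal to SMT in all degrees for Schubert and opposite
Schubert varieties. More recently, Chiriv\`\i, Fang and Littelmann
\cite{CFL1,CFL2} have obtained SMT for Schubert varieties from their theory of
Seshadri stratifications.

We use only {\it a)} and {\it b)}, for $\lam$ and its multiples. They are
stated as Theorem~\ref{input}, which we quote from \cite{Li2,LLM} and do not
reprove. That theorem supplies the sections about which the main theorem speaks,
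and it says nothing about products, intersections or higher cohomology. None of
the results proved in \cite{LL} is used. Nor do we need quadratic relations,
Frobenius splitting, or the normality of Schubert varieties.

The paper is arranged as follows. Sections~\ref{notation} and \ref{paths}
contain notation and the quoted theorem. In section~\ref{limit} we prove the
converse mentioned above and deduce SMT for $G/Q$. In section~\ref{ideals} a
retraction of one affine chart gives the ideals of Richardson varieties. In
section~\ref{filtrations} we filter the line bundle itself, on an arbitrary
union. Boundaries and Mayer--Vietoris sequences are thereby avoided, and the
main theorem follows in section~\ref{vanishing}. The last two sections are
complements. Section~\ref{nonregular} proves the version for non-regular weights
\cite[Theorem 34]{LL}, starting as \cite{LL} does from the case of Schubert
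varieties, and section~\ref{ktheory} gives the application to equivariant
$K$-theory.

\section{Notation}\label{notation}

Let $G$ be semisimple and simply connected over an algebraically closed field
$k$ of any characteristic. Let $B,B^-$ be opposite Borel subgroups with
unipotent radicals $U,U^-$ and common torus $T$. Fix a parabolic subgroup
$Q\supset B$ and put $X=G/Q$. The $T$-fixed points $e_\tau\in X$ are indexed by
$W/W_Q$, which carries the Bruhat order. We write $X_\tau=\overline{Ue_\tau}$
and $X^\sigma=\overline{U^-e_\sigma}$. The {\it Richardson varieties} are the
$X_\tau^\sigma=X_\tau\cap X^\sigma$ with $\tau\ge\sigma$. All unions and
intersections are given the reduced structure. A union
$Y=\bigcup_a X_{\tau_a}^{\sigma_a}$ {\it has base $\sigma$} if
$\sigma_a=\sigma$ for all $a$.

Let $\Lambda$ be the weight lattice and $\Lambda_Q^+$ the set of dominant
characters of $Q$. For $\lam\in\Lambda_Q^+$ we regard the sections of the line
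bundle $\cl_\lam$ on $X$ as the regular functions $f$ on $G$ with
$f(gq)=\lam(q)f(g)$ for $q\in Q$. A section has weight $-\nu$ if
$f(tg)=\nu(t)f(g)$ for $t\in T$. The bundle $\cl_\lam$ is ample exactly when
the stabilizer $W_\lam$ equals $W_Q$. The set of these $\lam$ is
$\Lambda_Q^{++}$.

We recall the usual chart at $e_\sigma$. Let $N_\sigma$ be the conjugate by
$\sigma$ of the unipotent radical of the parabolic subgroup opposite to $Q$.
The orbit map identifies $N_\sigma$ with the open set
$\Omega_\sigma=N_\sigma e_\sigma$, a translate of the big cell. As $N_\sigma$
is the product of its root subgroups in any order, we get an isomorphism
\begin{equation}\label{chart}
(N_\sigma\cap U)\times U^-e_\sigma\longrightarrow\Omega_\sigma,
\qquad (u,y)\longmapsto uy.
\end{equation}
In particular $U^-e_\sigma$ is closed in $\Omega_\sigma$, so it equals
$X^\sigma\cap\Omega_\sigma$. For $\lam\in\Lambda_Q^{++}$ the bundle $\cl_\lam$
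has, up to scalars, one non-zero section of weight $-\sigma(\lam)$, and
$\Omega_\sigma$ is the set where this section does not vanish.

From now on we fix $\lam\in\Lambda_Q^{++}$ and put
$$
R=\bigoplus_{m\ge0}R_m,\qquad R_m=H^0(X,\cl_{m\lam}).
$$
For a closed subset $Y\subset X$ let $I(Y)\subset R$ be its homogeneous ideal,
and let $k[Y]=R/I(Y)$. By Serre's theorem,
\begin{equation}\label{serre}
k[Y]_m=H^0(Y,\cl_{m\lam})\quad\hbox{and}\quad H^q(Y,\cl_{m\lam})=0
\qquad(q\ge1,\ m\gg0).
\end{equation}

\section{L-S paths and path vectors}\label{paths}

An {\it L-S path} $\pi$ of shape $\mu\in\Lambda_Q^+$ \cite{Li1} consists of
cosets $\tau_0>\dots>\tau_r$ in $W/W_\mu$ and rational numbers
$0=a_0<\dots<a_{r+1}=1$, subject to one condition: for $1\le j\le r$ there is a
saturated chain from $\tau_{j-1}$ to $\tau_j$, each of whose steps
$\kappa>s_\beta\kappa$ satisfies
$a_j\langle\kappa(\mu),\beta^\vee\rangle\in\bz$. We think of $\pi$ as the step
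function with value $\tau_j$ on the interval $(a_j,a_{j+1})$, and we put
$$
i(\pi)=\tau_0,\qquad e(\pi)=\tau_r,\qquad
\wt\pi=\sum_{j=0}^r(a_{j+1}-a_j)\,\tau_j(\mu).
$$
The set of these paths is $B(\mu)$. The constant path with value $\sigma$ is
written $(\sigma)$.

\begin{defn}\label{standard}\rm
A sequence $\ueta=(\eta_1,\dots,\eta_m)$ in $B(\lam)$ is {\it standard} if
$e(\eta_l)\ge i(\eta_{l+1})$ for $l<m$. Put $i(\ueta)=i(\eta_1)$ and
$e(\ueta)=e(\eta_m)$. A standard sequence is {\it standard on $X_\tau^\sigma$}
if $\tau\ge i(\ueta)$ and $e(\ueta)\ge\sigma$. The empty sequence is standard
on every Richardson variety. A sequence is {\it standard on a union} if it is
standard on one of its members.
\end{defn}

The following bijection is well known.

\begin{lem}\label{cut}
For $m\ge1$ there is a bijection, preserving $i$ and $e$, between $B(m\lam)$
and the standard sequences of length $m$ in $B(\lam)$.
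\end{lem}

\begin{pf}
Cut a decreasing step function on $[0,1]$ into $m$ pieces of equal length, and
rescale each piece to $[0,1]$. At a jump $a=(n+b)/m$, with $n\in\bz$ and
$0\le b<1$, we have
$a\langle\kappa(m\lam),\beta^\vee\rangle\equiv
b\langle\kappa(\lam),\beta^\vee\rangle$ modulo $\bz$. So the integrality
condition for $m\lam$ is the one for $\lam$ inside each piece, and it is
automatic at the cuts.
\end{pf}

To each $\pi\in B(\mu)$, Littelmann \cite{Li2} attaches a section
$p_\pi\in H^0(X,\cl_\mu)$ of weight $-\wt\pi$, the {\it path vector}. For the
main theorem we need only the following property of these sections.

\begin{thm}[\cite{Li2}, \cite{LLM}]\label{input}
Let $\mu\in\Lambda_Q^{++}$. The $p_\pi$, $\pi\in B(\mu)$, form a basis of
$H^0(X,\cl_\mu)$. The sections vanishing on $X_\tau$ are spanned by the $p_\pi$
with $i(\pi)\not\le\tau$. The sections vanishing on $X^\sigma$ are spanned by
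the $p_\pi$ with $e(\pi)\not\ge\sigma$.
\end{thm}

This is usually stated, for instance when it is recalled in
\cite[Section 3]{LL}, in terms of Demazure and opposite Demazure modules. These
are the linear spans of the cones over $X_\tau$ and $X^\sigma$ in
$H^0(X,\cl_\mu)^*$, so the two formulations agree.

We write $p_\sigma$ for the path vector of $(\sigma)\in B(\lam)$, and
$p_\ueta=p_{\eta_1}\cdots p_{\eta_m}$. The monomial $p_\ueta$ is called
standard (on $Y$) if $\ueta$ is. Collections of monomials are always understood
as families indexed by sequences.

\begin{rem}\label{mirror}\rm
The facts collected so far are unchanged if we exchange $U$ with $U^-$,
$X_\kappa$ with $X^\kappa$ and $i$ with $e$, and reverse both the Bruhat order
and the order of the factors of a monomial. Every statement below therefore has
a {\it mirror image}, with the same proof. We use this only in the last two
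sections.
\end{rem}

\section{Standard monomials and a limit argument}\label{limit}

Choose a one-parameter subgroup $\theta$ of $T$ with
$\langle\alpha,\theta\rangle>0$ for all roots $\alpha$ of $U$. Call
$h(\pi)=\langle\wt\pi,\theta\rangle$ the {\it height} of $\pi$, and number the
elements of $B(\lam)$ so that
$$
h(\pi_1)\ge h(\pi_2)\ge\dots\ge h(\pi_N).
$$
Ties are broken arbitrarily. Put $p_j=p_{\pi_j}$, and let $J_j\subset R$ be the
ideal generated by $p_1,\dots,p_j$, with $J_0=0$.

\begin{lem}\label{key}
If $f\in R_m$ and $fp_j\in J_{j-1}$, then $f$ vanishes on $X^{i(\pi_j)}$.
\end{lem}

\begin{pf}
We have a relation $\sum_{l\le j}f_lp_l=0$ with $f_l\in R_m$ and $f_j=f$. Let
$n\in N_G(T)$ represent $\kappa=i(\pi_j)$, and let $u\in U$ and $v\in U^-$. The
curves
$$
u_t=\theta(t)\,u\,\theta(t)^{-1},\qquad v_t=\theta(t)^{-1}v\,\theta(t)
$$
extend to $t=0$, with $u_0=v_0=1$. We evaluate the relation at
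$$
g_t=v\,\theta(t)\,u\,n=\theta(t)\cdot v_tun=vu_tn\cdot n^{-1}\theta(t)n .
$$
The last two expressions give
$$
p_l(g_t)=t^{h(\pi_l)}p_l(v_tun),\qquad f_l(g_t)=t^{c}f_l(vu_tn),
$$
where $c=m\langle\kappa(\lam),\theta\rangle$ does not depend on $l$. Since
$h(\pi_l)\ge h(\pi_j)$ for $l\le j$, we may divide by $t^{c+h(\pi_j)}$ and then
put $t=0$. The result is
$$
\sum_{l\le j,\ h(\pi_l)=h(\pi_j)}f_l(vn)\,p_l(un)=0 .
$$
Fix $v$ and let $u$ vary. This is a linear relation among path vectors on
$Ue_\kappa$, hence on $X_\kappa$. As $i(\pi_j)\le\kappa$, Theorem~\ref{input}
shows that the coefficient $f(vn)$ of $p_j$ is zero. So $f$ vanishes on
$U^-e_\kappa$, hence on $X^\kappa$.
\end{pf}

\begin{prop}\label{global}
{\rm (i)} The standard monomials form a basis of $R$. If $Z$ is a Schubert or
an opposite Schubert variety, those not standard on $Z$ form a basis of $I(Z)$.

{\rm (ii)} The standard monomials whose last factor is one of $p_1,\dots,p_j$
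form a basis of $J_j$, and $I(X^{i(\pi_j)})\,p_j\subset J_{j-1}$.
\end{prop}

\begin{pf}
Everything is clear in degree $0$. We assume (i) in degree $m$ and prove both
parts in degree $m+1$. The standard monomials of degree $m+1$ with last factor
$p_j$ are the $p_\ueta\,p_j$ with $\ueta$ of length $m$ and standard on
$X^{i(\pi_j)}$. Let $s_j$ be their number. By Lemma~\ref{key} and the induction
hypothesis they are linearly independent modulo $J_{j-1}$. Hence
$$
\dim R_{m+1}\ \ge\ \sum_j\dim(J_j/J_{j-1})_{m+1}\ \ge\ \sum_js_j
\ =\ \dim R_{m+1},
$$
where the last step is Lemma~\ref{cut} together with Theorem~\ref{input} for
$(m+1)\lam$. So equality holds throughout. This gives the asserted bases of
$R_{m+1}$ and $(J_j)_{m+1}$.

The surjection $R_m\to(J_j/J_{j-1})_{m+1}$, $f\mapsto fp_j$, has its kernel
inside $I(X^{i(\pi_j)})_m$, by Lemma~\ref{key}. Both subspaces have codimension
$s_j$ in $R_m$, so they coincide. This proves (ii).

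Finally, if a standard monomial is not standard on $Z$, then its first or its
last factor vanishes on $Z$. The number of such monomials of degree $m+1$ is
$\dim I(Z)_{m+1}$, again by Lemma~\ref{cut} and Theorem~\ref{input}. So they
form a basis of $I(Z)_{m+1}$.
\end{pf}

\begin{rem}\rm
The limit in Lemma~\ref{key} is suggested by the degeneration of the diagonal of
$X\times X$ to $\bigcup_\kappa X_\kappa\times X^\kappa$. This degeneration is
due to Brion and Polo \cite{BP}. Brion and Lakshmibai \cite{BL} construct it
with a one-parameter subgroup and apply it to SMT. Here we only follow explicit
curves, so the scheme structure and the cohomology of the special fibre play no
role.
\end{rem}

\section{Ideals of unions of Richardson varieties}\label{ideals}

\begin{prop}\label{ideal}
Let $Y$ be a union of Richardson varieties. The standard monomials not standard
on $Y$ form a basis of $I(Y)$. Hence those standard on $Y$ form a basis of
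$k[Y]$.
\end{prop}

\begin{pf}
The ideal of a union is the intersection of the ideals of its members, so we
may assume $Y=X_\tau^\sigma$. By Proposition~\ref{global}, the standard
monomials not standard on $Y$ span $I(X_\tau)+I(X^\sigma)$, which lies in
$I(Y)$. Let $f\in I(Y)_m$ be a linear combination of monomials standard on $Y$.
We have to show that $f=0$.

Let $r:\Omega_\sigma\to U^-e_\sigma$ be the retraction $uy\mapsto y$ given by
(\ref{chart}). It is the identity on $X^\sigma\cap\Omega_\sigma$. It maps
$X_\tau\cap\Omega_\sigma$ into $Y$, because $X_\tau$ is $U$-stable. Write the
regular function $\phi=f/p_\sigma^m$ on $\Omega_\sigma$ as
$$
\phi=\phi\circ r+(\phi-\phi\circ r).
$$
The first summand vanishes on $X_\tau\cap\Omega_\sigma$ and the second on
$X^\sigma\cap\Omega_\sigma$. Since $\Omega_\sigma=\{p_\sigma\ne0\}$, clearing
denominators gives $fp_\sigma^n\in I(X_\tau)+I(X^\sigma)$ for large $n$. But
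appending $p_\sigma^n$ takes distinct monomials standard on $Y$ to distinct
monomials standard on $Y$. So all coefficients of $f$ are zero.
\end{pf}

\begin{rem}\rm
The statement is part of \cite[Theorem 16]{LL}, where it is deduced from the
quadratic relations. The decomposition (\ref{chart}) is the one used by Kazhdan
and Lusztig \cite[Appendix]{KL}, and applied to the singularities of Richardson
varieties by Knutson, Woo and Yong \cite{KWY}.
\end{rem}

\section{Filtrations of coordinate rings and line bundles}\label{filtrations}

For $Y=\bigcup_aX_{\tau_a}^{\sigma_a}$ and $\pi\in B(\lam)$ put
$$
Y^\pi=\bigcup\,\{X_{\tau_a}^{i(\pi)}\mid
\pi\hbox{ is standard on }X_{\tau_a}^{\sigma_a}\}.
$$
This union has base $i(\pi)$ if $\pi$ is standard on $Y$, and it is empty
otherwise. Definition~\ref{standard} gives at once
\begin{equation}\label{append}
(\ueta,\pi)\hbox{ is standard on }Y\iff\ueta\hbox{ is standard on }Y^\pi .
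\end{equation}

\begin{prop}\label{filtration}
Let $\cf_j\subset\cl_\lam|_Y$ be the subsheaf generated by $p_1,\dots,p_j$.
Then $\cf_0=0$, $\cf_N=\cl_\lam|_Y$, and multiplication by $p_j$ induces an
isomorphism
$$
\co_{Y^{\pi_j}}\ \simeq\ \cf_j/\cf_{j-1}.
$$
\end{prop}

\begin{pf}
Let $F_j$ be the image of $J_j$ in $k[Y]$. By Propositions~\ref{global} and
\ref{ideal}, $F_N$ is the part of $k[Y]$ of positive degree, and $F_j/F_{j-1}$
has as a basis the monomials standard on $Y$ with last factor $p_j$. Consider
the $R$-linear map
$$
R\longrightarrow (F_j/F_{j-1})(1),\qquad f\longmapsto fp_j .
$$
By (\ref{append}) it takes the monomials standard on $Y^{\pi_j}$ bijectively to
this basis. It kills every other standard monomial $p_\ueta$. Indeed, if
$(\ueta,\pi_j)$ is standard, then it is not standard on $Y$, and so
$p_\ueta\,p_j\in I(Y)$. If $(\ueta,\pi_j)$ is not standard, then
$p_\ueta\in I(X^{i(\pi_j)})$, and so $p_\ueta\,p_j\in J_{j-1}$ by
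Proposition~\ref{global}(ii). Proposition~\ref{ideal} now shows that the map
induces an isomorphism $k[Y^{\pi_j}]\simeq(F_j/F_{j-1})(1)$. Pass to the
associated sheaves.
\end{pf}

\section{The vanishing theorem and the standard monomial basis}\label{vanishing}

Call a family of global sections of a coherent sheaf {\it good} if it is a
basis of $H^0$ and the sheaf has no higher cohomology. A family of sections of
a line bundle on $X$ is {\it good on $Y$} if its restriction to $Y$ is good.

\begin{lem}\label{updown}
Let $Y$ be a union of Richardson varieties and $\cm$ a line bundle on $X$. For
each $\pi\in B(\lam)$ standard on $Y$ let $S^\pi$ be a family of sections of
$\cm$, and consider the family $S=\bigsqcup_\pi S^\pi p_\pi$ of sections of
$\cm\otimes\cl_\lam$.

{\rm (i)} If each $S^\pi$ is good on $Y^\pi$, then $S$ is good on $Y$.

{\rm (ii)} Suppose that $Y$ has base $\sigma$, so that $Y^{(\sigma)}=Y$. If $S$
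is good on $Y$, and $S^\pi$ is good on $Y^\pi$ for all $\pi\ne(\sigma)$, then
$S^{(\sigma)}$ is good on $Y$.
\end{lem}

\begin{pf}
Let $0\to\cf'\to\cf\to\cf''\to0$ be exact, and let $S''$ be a family of
sections of $\cf$ whose image in $\cf''$ is good. The long exact sequence gives
$$
H^0(\cf)=H^0(\cf')\oplus\langle S''\rangle,\qquad
H^q(\cf')\simeq H^q(\cf)\quad(q\ge1).
$$
So a family $S'$ of sections of $\cf'$ is good if and only if $S'\sqcup S''$ is
good for $\cf$. Apply this to the steps of the filtration $\cm\otimes\cf_j$,
whose quotients are the $\cm|_{Y^{\pi_j}}$ by Proposition~\ref{filtration}.
Going up the filtration gives (i).

In (ii), a path standard on $Y$ involves only cosets $\kappa\ge\sigma$. For
$\kappa>\sigma$ the difference $\sigma(\lam)-\kappa(\lam)$ is a non-empty sum
of positive roots. So $(\sigma)$ has strictly the greatest height among these
paths, and it gives the first non-zero step of the filtration. Going down to
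that step gives (ii).
\end{pf}

\begin{thm}\label{main}
Let $\lam\in\Lambda_Q^{++}$, let $Y$ be a union of Richardson varieties in
$G/Q$, and let $m\ge1$.

{\rm (i)} $H^q(Y,\cl_{m\lam})=0$ for all $q\ge1$.

{\rm (ii)} The monomials of degree $m$ standard on $Y$ form a basis of
$H^0(Y,\cl_{m\lam})$.

\noindent
If $Y$ has a base, in particular if $Y$ is a Richardson variety, then both
statements hold for $m=0$ as well.
\end{thm}

\begin{pf}
Let $S_m(Y)$ be the family of monomials of degree $m$ standard on $Y$. We have
to show that it is good on $Y$. By (\ref{append}),
$$
S_{m+1}(Y)=\bigsqcup_\pi S_m(Y^\pi)\,p_\pi\qquad(m\ge0).
$$
Suppose first that $Y$ has base $\sigma$, and use descending induction on
$\sigma$. If $\pi\ne(\sigma)$ is standard on $Y$, then $Y^\pi$ has base
$i(\pi)>\sigma$, so $S_m(Y^\pi)$ is good on $Y^\pi$ for all $m\ge0$. By
Lemma~\ref{updown}(ii), if $S_{m+1}(Y)$ is good on $Y$, then so is $S_m(Y)$.
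For large $m$ the family $S_m(Y)$ is good, by (\ref{serre}) and
Proposition~\ref{ideal}. Hence it is good for all $m\ge0$.

For arbitrary $Y$, every non-empty $Y^\pi$ has a base. So
Lemma~\ref{updown}(i) shows that $S_{m+1}(Y)$ is good on $Y$ for all $m\ge0$.
\end{pf}

\begin{rem}\rm
Filtering by structure sheaves and then descending from large $m$ is the method
of \cite{LL}. Such filtrations appear earlier in \cite{LS}, and Littelmann and
Seshadri \cite{LiS} deduce one for $\cl_\lam|_{X_\tau}$ from SMT. For the
descent in the Grassmannian see also \cite{KrL}. The difference here is that the
filtration comes from Lemma~\ref{key}, requires only the ordering by height, and
is available on every union at once.
\end{rem}

\section{Non-regular weights and pointed unions}\label{nonregular}

Let $\mu\in\Lambda_Q^+$ be arbitrary, and keep $\lam\in\Lambda_Q^{++}$ as an
auxiliary weight. Theorem~\ref{main} fails for $\mu$ on general unions: take
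$\mu=0$ and the two fixed points of $\mathbb P^1$. Following \cite{LL}, call
$\bigcup_aX_{\tau_a}^{\sigma_a}$ {\it pointed} if all $\sigma_a$ are equal or
all $\tau_a$ are equal.

A sequence of L-S paths with shapes in $\Lambda_Q^+$ is {\it standard on
$X_\tau^\sigma$} if the list of all its cosets, read in order, lifts to a
weakly decreasing sequence in the interval $[\sigma,\tau]$ of $W/W_Q$. Unions
and monomials are treated as before. We write $(\mu^m,\lam^n)$ for the shape
made of $m$ copies of $\mu$ followed by $n$ copies of $\lam$. In this section
we quote one more result, the case of Schubert varieties. It is taken from
\cite{Li2} in the same way in \cite[Sections 9 and 10]{LL}.

\begin{thm}[\cite{Li2}]\label{inputtwo}
Let $m,n\ge1$. If $Z$ is a union of Schubert varieties, then the monomials of
shape $(\mu^m,\lam^n)$ standard on $Z$ form a basis of
$H^0(Z,\cl_{m\mu+n\lam})$. The same holds for a union of opposite Schubert
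varieties and the shape $(\lam^n,\mu^m)$.
\end{thm}

The passage to pointed unions needs no new filtration and no relations between
path vectors of different shapes.

\begin{thm}\label{mainnonreg}
Let $\mu\in\Lambda_Q^+$, let $Y$ be a pointed union of Richardson varieties,
and let $m\ge1$. Then $H^q(Y,\cl_{m\mu})=0$ for $q\ge1$, and the monomials of
shape $(\mu^m)$ standard on $Y$ form a basis of $H^0(Y,\cl_{m\mu})$.
\end{thm}

\begin{pf}
By Remark~\ref{mirror} and the symmetry of Theorem~\ref{inputtwo}, we may
assume $Y=\bigcup_aX_{\tau_a}^\sigma$. Put $Z=\bigcup_aX_{\tau_a}$. For
$e_\kappa\in Z$ put $Z^\kappa=\bigcup_{\tau_a\ge\kappa}X_{\tau_a}^\kappa$, and
for $n\ge0$ let $S_n(\kappa)$ be the family of monomials of shape
$(\mu^m,\lam^n)$ standard on $Z^\kappa$. If $\pi$ runs over the paths in
$B(\lam)$ standard on $Z^\kappa$, then
\begin{equation}\label{rec}
(Z^\kappa)^\pi=Z^{i(\pi)}\qquad\hbox{and}\qquad
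S_{n+1}(\kappa)=\bigsqcup_\pi S_n(i(\pi))\,p_\pi .
\end{equation}

We first count. Let $d_n(\kappa)\in\bz[\Lambda]$ be the sum of the characters
of the members of $S_n(\kappa)$, minus
$\sum_q(-1)^q\charc H^q(Z^\kappa,\cl_{m\mu+n\lam})$. We claim that
$d_n(\kappa)=0$. The filtration of Proposition~\ref{filtration} is $T$-stable,
so (\ref{rec}) gives
$$
d_{n+1}(\kappa)=\sum_\pi e^{-\wt\pi}\,d_n(i(\pi)).
$$
It is therefore enough to treat $d_0$. For $n\ge1$ the weight $m\mu+n\lam$ lies
in $\Lambda_Q^{++}$, so $d_n(id)=0$ by Theorems~\ref{main}(i) and
\ref{inputtwo}. Iterating the recursion, we obtain
\begin{equation}\label{zero}
\sum_\ueta e^{-\wt\eta_1-\dots-\wt\eta_n}\,d_0(i(\ueta))=0,
\end{equation}
where $\ueta$ runs over the sequences of length $n$ in $B(\lam)$ standard on
$Z$.

Suppose that $\kappa$ is maximal with $d_0(\kappa)\ne0$. Let $\ell$ be the
product with $\kappa(\lam)$ for a $W$-invariant scalar product, and put
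$c=\ell(\kappa(\lam))$. On the rest of the orbit $W\lam$ we have
$\ell\le c-\epsilon$ for some $\epsilon>0$. Give $e^{-\nu}$ the degree
$\ell(\nu)$, and let $\deg$ denote the top degree of an element of
$\bz[\Lambda]$. In (\ref{zero}), the summand with
$\ueta=((\kappa),\dots,(\kappa))$ has degree $nc+\deg d_0(\kappa)$. The other
summands with $i(\ueta)=\kappa$ have smaller degree. In each remaining non-zero
summand $i(\ueta)\not\ge\kappa$, so $\kappa$ does not occur in $\ueta$, and the
degree is at most $n(c-\epsilon)$ plus a constant independent of $n$. For large
$n$ this contradicts (\ref{zero}), and the claim follows.

Now apply Theorem~\ref{main} to the weight $m\mu+\lam$. Its line bundle has no
higher cohomology on $Z^\kappa$, and its sections on $Z^\kappa$ extend to $X$.
By Theorem~\ref{inputtwo} they are spanned by $S_1(id)$. A member of $S_1(id)$
outside $S_1(\kappa)$ has a last factor $p_\pi$ with $e(\pi)\not\ge\kappa$, so
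it vanishes on $Z^\kappa$. Thus $S_1(\kappa)$ spans, and since $d_1(\kappa)=0$
it is good on $Z^\kappa$. By (\ref{rec}), Lemma~\ref{updown}(ii) and descending
induction on $\kappa$, the family $S_0(\kappa)$ is good on $Z^\kappa$ for every
$\kappa$. The case $\kappa=\sigma$ is the theorem.
\end{pf}

\section{The Pieri--Chevalley formula and equivariant $K$-theory}\label{ktheory}

We return to $\lam\in\Lambda_Q^{++}$. Let $\chi_\nu$ be the one-dimensional
$T$-module of weight $\nu$, and put
$$
\partial^+X_\tau^\sigma=\bigcup_{\sigma\le\kappa<\tau}X_\kappa^\sigma,\qquad
\partial^-X_\tau^\sigma=\bigcup_{\sigma<\kappa\le\tau}X_\tau^\kappa .
$$
The second assertion below is the Pieri--Chevalley type formula
\cite[Corollary 20]{LL}.

\begin{cor}\label{pieri}
The sheaf $\cl_\lam|_{X_\tau^\sigma}$ has a $T$-stable filtration with
quotients $\co_{X_{e(\pi)}^\sigma}\otimes\chi_{-\wt\pi}$, one for each
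$\pi\in B(\lam)$ standard on $X_\tau^\sigma$. Its subsheaf of sections
vanishing on $\partial^+X_\tau^\sigma$ has such a filtration in which exactly
the paths with $i(\pi)=\tau$ occur.
\end{cor}

\begin{pf}
Apply the mirror image of Proposition~\ref{filtration} to $X_\tau^\sigma$. This
gives the first assertion. Apply it also to $\partial^+X_\tau^\sigma$.
Restriction maps each step of the first filtration onto the corresponding step
of the second. The induced map on the quotient indexed by $\pi$ is an
isomorphism if $i(\pi)<\tau$, and its target is zero if $i(\pi)=\tau$. By the
snake lemma, the kernels form the required filtration.
\end{pf}

Take $\sigma=id$ and write $e^\nu$ for the class of $\chi_\nu$. In $K_T(X)$ we
obtain the formula of Pittie and Ram \cite{PR}:
$$
[\cl_\lam]\cdot[\co_{X_\tau}]=\sum_{\pi\in B(\lam),\ i(\pi)\le\tau}
e^{-\wt\pi}\,[\co_{X_{e(\pi)}}].
$$
By Theorem~\ref{main} and Proposition~\ref{ideal}, the $p_\pi$ with
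$i(\pi)\le\tau$ and $e(\pi)=\kappa$ form a basis of the space of sections of
$\cl_\lam$ on $X_\tau^\kappa$ which vanish on $\partial^-X_\tau^\kappa$. The
coefficient of $[\co_{X_\kappa}]$ is therefore the character of this space, as
found in \cite[Section 11]{LL}.

\end{document}
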